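\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Clifford index in rank three]{A short proof of the Lange--Newstead bound for the Clifford index in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead proved that the Clifford indices in ranks two and three of a curve of classical Clifford index at least $3$ satisfy $\gamma_3'\ge\min\{d_9/3-2,\,(2\gamma_2'+1)/3\}$. We give a short elementary proof of the stronger inequality $\gamma_3'\ge(2\gamma_2'+2)/3$, for every curve of classical Clifford index at least $2$. In particular, the term involving $d_9$ is unnecessary. The proof uses only Riemann--Roch, Serre duality and the classical upper bound for the gonality.
\end{abstract}

\maketitle

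\section{Introduction}

Let $C$ be a smooth irreducible projective curve of genus $g\ge4$ over an algebraically closed field, with canonical bundle $K$. For a vector bundle $V$ of rank $n$ on $C$, put
\[
\Gamma(V)=\deg V-2h^0(V)+2n .
\]
Lange and Newstead \cite{LN1} defined the rank $n$ Clifford index of $C$ as
\[
\gamma_n'=\min\left\{\frac{\Gamma(V)}{n}\ \middle|\
\begin{array}{c}V\text{ semistable of rank }n,\\ h^0(V)\ge 2n,\ \deg V\le n(g-1)\end{array}\right\}.
\]
It is also written $\operatorname{Cliff}_n(C)$. The number $\gamma_1=\gamma_1'$ is the classical Clifford index. Let $d_r$ denote the least degree of a line bundle on $C$ with $h^0\ge r+1$.

\subsection*{Previous results}
The main theorem of \cite{LN2} (Theorem 4.1 there) states, in characteristic zero, that
\begin{equation}\label{eq:LN}
\gamma_3'\ge\min\left\{\frac{d_9}{3}-2,\ \frac{2\gamma_2'+1}{3}\right\}\qquad\text{if }\gamma_1\ge3 .
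\end{equation}
Its proof combines two separate case analyses, one for bundles of degree at most $2g+3$ and one for larger degree. The first uses the Paranjape--Ramanan lemma, Clifford's theorem for semistable bundles and the generic generation of bundles computing $\gamma_3'$. The second uses the Mukai--Sakai theorem on maximal subbundles. Both use rank two estimates from \cite{LN1}.

The best general bound previously known, to our knowledge, is
\begin{equation}\label{eq:LN3}
\gamma_3'\ge\min\left\{\frac{d_9}{3}-2,\ \frac{2\gamma_2'+2}{3}\right\}\qquad\text{if }\gamma_1\ge3 .
\end{equation}
It is due to Lange, Mercat and Newstead \cite[proof of Theorem 4.6(ii)]{LMN} when $\gamma_2'<\gamma_1$, and to Lange and Newstead \cite[Theorem 4.1]{LN3} when $\gamma_2'=\gamma_1$. It is obtained by refining the proof of \eqref{eq:LN}, with additional arguments in genus $7$ and $9$. More is known for particular curves. For example, Feyzbakhsh and Li \cite{FL} used Bridgeland stability to compute $\gamma_3'$ for smooth plane curves and for curves of genus at least $9$ that generate the Picard group of a K3 surface.

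\subsection*{What is new}
We give a direct proof of the following statement.

\begin{theorem}
If $\gamma_1\ge2$, then
\[
\gamma_3'\ge\frac{2\gamma_2'+2}{3}.
\]
\end{theorem}

This implies \eqref{eq:LN} and \eqref{eq:LN3} at once, and removes the term $d_9/3-2$ from both. The proof uses none of the higher rank results listed above, and it treats all degrees and genera together.

The idea is that six sections of a rank three bundle $E$ always produce a line subbundle $M$ of degree at least $2$, and that any such $M$ will do. There is no need to look for a subbundle of maximal slope, or one with many sections. If $E/M$ is semistable, we estimate $\Gamma(E)$ from $M$ and $E/M$. If it is not, its destabilising quotient is a quotient line bundle of $E$ of degree less than $\frac12\deg E$, and we use that quotient and its kernel instead.

Some ingredients have precedents. Estimates like those of Lemma~\ref{lem:est} occur in \cite[\S3]{LN2} and \cite[Lemma 3.2]{LN4}. A line subbundle obtained from a vanishing section is used in \cite[Propositions 4.7 and 4.8]{LN3} to exclude two numerical cases in genus $7$ and $9$. The alternative that $E/M$ is or is not semistable is used in \cite[Lemma 3.3]{LN4}, for $\deg M\ge\gamma_1$. Everything we need about vector bundles is proved below.

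\section{The proof}

We begin with three standard facts. First, for a subbundle $W\subset V$ we have $h^0(V)\le h^0(W)+h^0(V/W)$, and hence
\begin{equation}\label{eq:add}
\Gamma(V)\ge\Gamma(W)+\Gamma(V/W).
\end{equation}
Second, for $V$ of rank $n$, Riemann--Roch and Serre duality give
\begin{equation}\label{eq:dual}
\Gamma(V)=\Gamma(K\otimes V^*)=2ng-\deg V-2h^1(V).
\end{equation}
Third,
\begin{equation}\label{eq:up}
\gamma_2'\le\gamma_1\le\frac{g-1}{2}.
\end{equation}
For the left inequality, take $L\oplus L$ with $L$ computing $\gamma_1$. The right one holds because every curve has a pencil of degree $\lfloor (g+3)/2\rfloor$ \cite{KL}.

\begin{lemma}\label{lem:est}
\textup{(a)} Let $L$ be a line bundle with $\deg L\le\frac32(g-1)$. If $h^0(L)\ge2$, then $\Gamma(L)\ge\gamma_1$, and so $\deg L\ge\gamma_1+2$. In all cases, $\Gamma(L)\ge\min\{\gamma_1,\deg L\}$.

\textup{(b)} Let $G$ be a semistable bundle of rank two with $\deg G\le3g-5$ and $h^0(G)\ge4$. Then $\Gamma(G)\ge2\gamma_2'$.
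\end{lemma}

\begin{proof}
If $h^0(L)\le1$, then $\Gamma(L)\ge\deg L$. So in (a) we may assume $h^0(L)\ge2$.

If $V$ is semistable of rank $n$ with $h^0(V)\ge 2n$ and $h^1(V)\ge2n$, then $V$ or $K\otimes V^*$ occurs in the definition of $\gamma_n'$, so $\Gamma(V)\ge n\gamma_n'$ by \eqref{eq:dual}. This leaves the cases $h^1(L)\le1$ and $h^1(G)\le3$. There \eqref{eq:dual} and \eqref{eq:up} give, respectively,
\begin{align*}
\Gamma(L)&\ge2g-\tfrac32(g-1)-2=\tfrac12(g-1)\ge\gamma_1,\\
\Gamma(G)&\ge4g-(3g-5)-6=g-1\ge2\gamma_2'.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:sub}
A bundle $E$ of rank three with $h^0(E)\ge6$ has a line subbundle of degree at least $2$.
\end{lemma}

\begin{proof}
Fix $p\in C$. Then $E(-p)$ has three linearly independent sections. The resulting map $\cO_C^{\oplus3}\to E(-p)$ is not an isomorphism, because $h^0(\cO_C(p)^{\oplus3})=3<h^0(E)$. So it has a kernel on the fibre over some point $q$, possibly equal to $p$. This gives a nonzero section of $E(-p-q)$. Take the saturation of the corresponding subsheaf $\cO_C(p+q)\subset E$.
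\end{proof}

\begin{proof}[Proof of the Theorem]
Let $E$ be semistable of rank three and degree $d\le3g-3$, with $h^0(E)\ge6$. We must show that $\Gamma(E)\ge2\gamma_2'+2$. By Lemma~\ref{lem:sub} and semistability, $E$ has a line subbundle $M$ with $2\le\deg M\le d/3$. Define a line bundle $L$ and a rank two bundle $G$ as follows.
\begin{itemize}
\item If $E/M$ is semistable, put $L=M$ and $G=E/M$.
\item Otherwise, let $L$ be a quotient line bundle of $E/M$ with $\deg L<\frac12\deg(E/M)$, and put $G=\ker(E\to L)$. Here $\deg L\ge d/3\ge2$, since $E$ is semistable.
\end{itemize}
Either way, $E$ is an extension of one of $L$, $G$ by the other. Thus
\[
h^0(L)+h^0(G)\ge6,\qquad \Gamma(E)\ge\Gamma(L)+\Gamma(G),
\]
and by construction
\[
2\le\deg L\le d/2\le\deg G\le3g-5 .
\]
Note that Lemma~\ref{lem:est}(a) applies to every line bundle of degree at most $d/2$.

\smallskip\noindent
\emph{Case 1: $h^0(G)\le3$.} Then $h^0(L)\ge3$, so $\Gamma(L)\ge\gamma_1$. Since $\deg G\ge\deg L$ and $h^0(G)\le h^0(L)$, we have $\Gamma(G)\ge\Gamma(L)+2$. Hence $\Gamma(E)\ge2\gamma_1+2$.

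\smallskip\noindent
\emph{Case 2: $h^0(G)\ge4$ and $G$ is semistable.} Lemma~\ref{lem:est} gives $\Gamma(G)\ge2\gamma_2'$ and $\Gamma(L)\ge2$. Hence $\Gamma(E)\ge2\gamma_2'+2$.

\smallskip\noindent
\emph{Case 3: $h^0(G)\ge4$ and $G$ is not semistable.} Then $G$ is a subbundle of $E$, by construction. Let $A\subset G$ be a destabilising line subbundle and put $B=G/A$. As $E$ is semistable,
\[
\deg B<\deg A\le d/3\le\deg L\le d/2,
\]
and therefore $\deg B=d-\deg A-\deg L\ge d/6$. One of $A$, $B$ has $h^0\ge2$, so it has $\Gamma\ge\gamma_1$ and degree at least $\gamma_1+2$. Thus $\deg L\ge d/3\ge\gamma_1+2$, which gives $\Gamma(L)\ge\gamma_1$. The other of $A$, $B$ has degree at least $d/6\ge(\gamma_1+2)/2\ge2$, so it has $\Gamma\ge2$. By \eqref{eq:add},
\[
\Gamma(E)\ge\Gamma(A)+\Gamma(B)+\Gamma(L)\ge2\gamma_1+2 .
\]

Since $\gamma_1\ge\gamma_2'$, we have $\Gamma(E)\ge2\gamma_2'+2$ in all three cases.
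\end{proof}

\section{Remarks}

In these remarks the ground field is $\mathbb C$.

\smallskip\noindent
\textbf{Sharpness.} If $\gamma_1\le2$, then $\gamma_2'=\gamma_3'=\gamma_1$ (see \cite[Lemma 2.1]{LN3}). So the Theorem is an equality for $\gamma_1=2$, and its conclusion is false for $\gamma_1\le1$. Equality also holds for a general curve of genus $9$. There $\gamma_2'=4$, and Mukai's stable bundle of rank $3$ and degree $16$ with six sections has $\Gamma=10$; see \cite{LMN} and \cite[Corollary 4.9]{LN3}.

\smallskip\noindent
\textbf{The term $d_9/3-2$.} Removing this term does strengthen \eqref{eq:LN3}. Suppose that $\gamma_2'=\lfloor(g-1)/2\rfloor$, which Bakker and Farkas \cite{BF} proved for a general curve. The Theorem then gives $3\gamma_3'\ge g$. On the other hand, every curve satisfies $d_9\le g+9-\lfloor g/10\rfloor$ by the existence theorem for special divisors \cite{KL}, so $d_9-6<g$ whenever $g\ge40$.

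\end{document}
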